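\documentclass[pre]{revtex4}
\usepackage{amssymb,amsmath}

\begin{document}
\title{Segregation in sheared granular mixtures at arbitrary concentration: energy balance and thermal force}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Segregation in a strongly sheared dilute mixture of inelastic hard spheres is studied from the Boltzmann equation, with gravity and the temperature gradient normal to the shear plane. The existing non-Newtonian criteria hold for a tracer and omit the thermal force between the species. We derive a criterion that includes this force and applies at arbitrary concentration, masses, sizes and coefficients of restitution. It is made explicit by a closure that keeps all the velocity moments of third degree. We also show that in a slowly varying steady state the energy balance fixes the ratio of gravity to the thermal gradient. Other values of this ratio are described by adding a spatially periodic mode. Three limits are solved without a closure, and in each the omitted force contributes at leading order. In particular, large heavy intruders that were predicted to sink are found to rise, up to a mass ratio that grows as the square of the size ratio.
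\end{abstract}

\maketitle

\section{Introduction\label{sec1}}

Grains of different mass or size tend to separate when they flow, and predicting which species goes up is a basic problem of granular physics \cite{K04}. In rapid dilute flows the question can be addressed by kinetic theory. The reference state for sheared systems is the uniform shear flow (USF), where viscous heating compensates for collisional cooling \cite{Go03}. This balance ties the reduced shear rate to the inelasticity, so the state is non-Newtonian unless collisions are nearly elastic \cite{SGD04}.

A non-Newtonian segregation criterion for the USF was obtained by Garz\'o and Vega Reyes \cite{GV10}. They considered an intruder in a gas of inelastic hard spheres, with gravity and the thermal gradient normal to the shear plane. Its diffusion tensors \cite{G07} were taken from an expansion around the USF \cite{L06}, in the leading Sonine approximation. Garz\'o and Trizac \cite{GT15} later determined these tensors at finite concentration for inelastic Maxwell models and applied them to the segregation of an intruder. More recently, Gonz\'alez M\'endez and Garz\'o \cite{GG25} have solved the tracer problem for Maxwell models and for a relaxation model.

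These criteria have two restrictions in common. First, they refer to the tracer limit. The effect of composition was left as an open problem in Ref.\ \cite{GV10}. Second, in all of them the species exchange no momentum when their mean velocities coincide. Hard spheres do exchange momentum in that situation if there is a heat flux. This \emph{thermal force} is the origin of thermal diffusion in ordinary gases \cite{CC70}. For granular gases it is contained in the higher Sonine approximations to the Navier--Stokes coefficients \cite{SGNT06,GMV13}, and in the theory of Brey, Khalil and Dufty \cite{BKD} for an intruder without shear or gravity. Navier--Stokes coefficients have also been applied to Couette flow \cite{VGK14}. To our knowledge, the thermal force has not been determined in the non-Newtonian USF.

The aim of this paper is to remove both restrictions for inelastic hard spheres. We also impose the energy balance at every height. It then turns out that the reduced gravity $g^*$, which is a free parameter in Ref.\ \cite{GV10}, has a definite value in a slowly varying steady state. Our main result is the thermal diffusion factor (\ref{main}) and the associated criterion (\ref{crit}), valid at any concentration. The result of Ref.\ \cite{GV10} at that value of $g^*$ is recovered by taking the tracer limit and deleting the thermal force. The deleted term is not a small correction: it reverses the direction of segregation in an unbounded region of the plane of mass and size ratios.

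The paper is organized as follows. Section \ref{sec2} derives the form of the criterion from the balance equations, with no moment closure. Its coefficients are evaluated in Sec.\ \ref{sec3} by a Grad-type approximation. Section \ref{sec4} analyzes the phase boundaries and extends the theory to arbitrary $g^*$. The results and their limitations are discussed in Sec.\ \ref{sec5}.

\section{Hydrodynamic description of a stratified shear flow\label{sec2}}

We consider a dilute mixture of smooth spheres of masses $m_i$, diameters $\sigma_i$ and constant coefficients of restitution $\alpha_{ij}$. The flow velocity is ${\bf U}=ay\hat{\bf e}_x$, with constant shear rate $a$, and gravity is $-g\hat{\bf e}_z$. The steady distributions $f_i(z,{\bf V})$, where ${\bf V}={\bf v}-{\bf U}$, obey
\begin{equation}
\label{BE}
V_z\frac{\partial f_i}{\partial z}-aV_y\frac{\partial f_i}{\partial V_x}-g\frac{\partial f_i}{\partial V_z}=\sum_jJ_{ij}[f_i,f_j].
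\end{equation}
The collision operators $J_{ij}$ are specified in Appendix \ref{appA}. We look for states that have no vertical flux of any species and are invariant under $(V_x,V_y)\to(-V_x,-V_y)$.

Let $n_i$ be the number densities, $n=\sum_in_i$, $x_i=n_i/n$, $\rho_i=m_in_i$ and $\rho=\sum_i\rho_i$. Denoting by $\langle\cdots\rangle_i$ the average with weight $f_i/n_i$, we define
\begin{equation}
C_{i,k\ell}=\langle V_kV_\ell\rangle_i,\qquad Q_{i,k\ell}=\langle V_zV_kV_\ell\rangle_i,
\end{equation}
and
\begin{equation}
c_i=\tfrac13\langle V^2\rangle_i=\frac{T_i}{m_i},\quad Z_i=C_{i,zz},\quad X_i=C_{i,xy},\quad q_i=\langle V^2V_z\rangle_i.
\end{equation}
The temperature is $T=\sum_ix_iT_i$ and the pressure is $p=nT$. Equation (\ref{BE}) gives the exact balance equations
\begin{equation}
\label{mom}
\partial_z(n_iZ_i)=n_i(F_i-g),\qquad F_i\equiv\frac1{n_i}\sum_j\int d{\bf V}\,V_zJ_{ij},
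\end{equation}
\begin{equation}
\label{en}
\tfrac12\partial_z\sum_i\rho_iq_i+a\sum_i\rho_iX_i=-\tfrac32p\zeta,
\end{equation}
where $\zeta$ is the cooling rate. Since the species have no relative motion, $F_i$ is the thermal force per unit mass. It satisfies $\sum_i\rho_iF_i=0$.

Suppose that the fields vary over a length $1/\epsilon$ times the mean free path and that $g$ is of order $\epsilon$, with $\epsilon\to0$ at fixed inelasticity. Then $f_i=f_i^{(0)}+f_i^{(1)}+\cdots$, where $f_i^{(0)}$ is the steady USF distribution at the local densities. This distribution is even in $V_z$. Thus $q_i$ is of order $\epsilon$ and the first term of Eq.\ (\ref{en}) is of order $\epsilon^2$. Through first order, heating and cooling must therefore balance \emph{at each height}. For a binary mixture, dimensional analysis then gives
\begin{equation}
\label{slave}
n\sqrt T=a\,\mathcal N(\phi),\qquad f_i^{(0)}=n_iT^{-3/2}\varphi_i({\bf V}/\sqrt T;\phi),\qquad\phi\equiv\ln(x_1/x_2),
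\end{equation}
where $\mathcal N$ and $\varphi_i$ also depend on the mechanical parameters. Consequently, only two gradients are independent. We choose $\partial_z\ln T$ and $\partial_z\phi$.

Elimination of $g$ by means of Eq.\ (\ref{mom}) turns the first-order kinetic equation into
\begin{equation}
\label{first}
V_z\partial_zf_i^{(0)}-\left[F_i-\frac{\partial_z(n_iZ_i)}{n_i}\right]\frac{\partial f_i^{(0)}}{\partial V_z}
=aV_y\frac{\partial f_i^{(1)}}{\partial V_x}+\sum_j\left(J_{ij}[f_i^{(1)},f_j^{(0)}]+J_{ij}[f_i^{(0)},f_j^{(1)}]\right).
\end{equation}
Here $F_i$ is a linear functional of the $f_j^{(1)}$. The $V_z$ moment of Eq.\ (\ref{first}) is an identity, and its place is taken by the condition $\int d{\bf V}\,V_zf_i^{(1)}=0$. As usual in Chapman--Enskog theory, we assume that the reference state is a smooth function of composition and that this linear problem has a unique solution odd in $V_z$. By linearity,
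\begin{equation}
F_i=F_i^T\,\partial_z\ln T+F_i^\phi\,\partial_z\phi .
\end{equation}
According to Eq.\ (\ref{slave}), $n_iZ_i\propto\sqrt T$ at fixed $\phi$. Hence Eq.\ (\ref{mom}) becomes
\begin{equation}
\label{two}
\Theta_i\,\partial_z\ln T+\Xi_i\,\partial_z\phi=-g,\qquad
\Theta_i=\tfrac12Z_i-F_i^T,\qquad\Xi_i=\frac{(n_iZ_i)'}{n_i}-F_i^\phi .
\end{equation}
A prime denotes $\partial/\partial\phi$ at fixed $T$ and $a$, with $n$ given by Eq.\ (\ref{slave}). The two equations (\ref{two}) determine both gradients:
\begin{equation}
\label{grads}
\partial_z\phi=g\frac{\Theta_1-\Theta_2}{\Delta},\qquad\partial_z\ln T=-g\frac{\Xi_1-\Xi_2}{\Delta},\qquad\Delta=\Theta_2\Xi_1-\Theta_1\Xi_2 .
\end{equation}
The thermal diffusion factor, defined by $\partial_z\phi=-\Lambda\,\partial_z\ln T$, is then
\begin{equation}
\label{Lam}
\Lambda=\frac{\Theta_1-\Theta_2}{\Xi_1-\Xi_2}.
\end{equation}
It depends on the composition and the mechanical parameters, but not on $a$, $g$ or $T$. Segregation vanishes at $\Theta_1=\Theta_2$. Where $\Delta>0$, the species with the larger $\Theta_i$ accumulates at the top.

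In the tracer limit we label the intruder by $0$ and leave the gas unlabeled. The gas feels no thermal force, so $\Theta=Z/2$ and $\Xi=0$. At uniform temperature, Eq.\ (\ref{two}) for the intruder expresses the balance of diffusion and sedimentation. Thus $\Xi_0$ is the ratio of its diffusion coefficient to its mobility, and $\Delta=Z\Xi_0/2$ is positive when these are. Equation (\ref{two}) for the gas gives
\begin{equation}
\label{gs}
g^*\equiv\frac{\rho g}{n\,\partial_zT}=-\tfrac12P_{zz}^*,\qquad P_{zz}^*\equiv Z/c .
\end{equation}
The temperature decreases linearly with height and $x_0\propto T^{-\Lambda}$. The values $|g^*|=0$, $1$ and $\infty$ used in the phase diagrams of Ref.\ \cite{GV10} therefore do not correspond to slowly varying steady states. We return to them in Sec.\ \ref{sec4E}.

\section{Boltzmann kinetic theory with third-degree moments\label{sec3}}

To evaluate $\Theta_i$ and $\Xi_i$ we use a moment method of Grad's type \cite{Grad} that retains the full tensors of second and third degree of each species. It involves two approximations:
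\begin{enumerate}
\item[(i)] Cumulants of order higher than three are neglected.
\item[(ii)] The collision integrals are linearized around Maxwellians at the partial temperatures $T_i$.
\end{enumerate}
No expansion is made in the shear rate, the inelasticity, the concentration or the temperature differences.

Let $\sigma_{ij}=(\sigma_i+\sigma_j)/2$ and
\begin{equation}
\kappa_{ij}=\frac{m_j(1+\alpha_{ij})}{m_i+m_j},\quad s_{ij}=c_i+c_j,\quad h_{ij}=\frac{c_i}{s_{ij}},\quad
\gamma_{ij}=\sqrt{8\pi s_{ij}}\,n_j\sigma_{ij}^2\kappa_{ij},
\end{equation}
\begin{equation}
b_{ij}=3\kappa_{ij}-2h_{ij},\qquad d_{ij}=(\kappa_{ij}-h_{ij})(4\kappa_{ij}+h_{ij}).
\end{equation}
The collisional moments are calculated in Appendix \ref{appA}. The thermal force and the rate of loss $w_i$ of $c_i$ are
\begin{equation}
\label{Fw}
F_i=-\sum_j\frac{\gamma_{ij}}{15s_{ij}}(q_i-q_j),\qquad w_i=\frac23\sum_j\gamma_{ij}(2c_i-\kappa_{ij}s_{ij}).
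\end{equation}
The traceless second moments, the traceless third moments and the $q_i$ relax through three matrices ${\sf A}$, ${\sf B}$ and ${\sf L}$, respectively. They act on the species index as
\begin{align}
({\sf A}Y)_i&=\sum_j\gamma_{ij}\left[\tfrac43Y_i-\tfrac2{15}b_{ij}(Y_i+Y_j)\right],\label{A}\\
({\sf B}Y)_i&=\sum_j\gamma_{ij}\left[\left(2-\tfrac25b_{ij}\right)Y_i+\tfrac2{35}d_{ij}(Y_i-Y_j)\right],\label{B}\\
({\sf L}Y)_i&=\sum_j\gamma_{ij}\left[\left(2-\tfrac{11}{15}b_{ij}\right)Y_i+\tfrac15d_{ij}(Y_i-Y_j)\right].\label{L}
\end{align}

We now multiply Eq.\ (\ref{BE}) by $V_kV_\ell$ and by $V_zV_kV_\ell$ and integrate. By (i), $\langle V_z^2V_kV_\ell\rangle_i=Z_i\widehat C_{i,k\ell}$, where $\widehat C_{i,k\ell}=C_{i,k\ell}+2Z_i\delta_{kz}\delta_{\ell z}$. By Eq.\ (\ref{mom}), the streaming and gravity terms of third degree combine as
\begin{equation}
\partial_z(n_iZ_i\widehat C_i)+n_ig\widehat C_i=n_iZ_i\partial_z\widehat C_i+n_iF_i\widehat C_i .
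\end{equation}
Subtracting the last term from the collisional moment gives the rate of change of the third cumulant. We thus obtain
\begin{align}
n_i^{-1}\partial_z(n_iQ_{i,k\ell})+a(\delta_{kx}C_{i,y\ell}+\delta_{\ell x}C_{i,ky})&=-w_i\delta_{k\ell}-[{\sf A}(C_{k\ell}-c\,\delta_{k\ell})]_i,\label{M2}\\
Z_i\partial_z\widehat C_{i,k\ell}+a(\delta_{kx}Q_{i,y\ell}+\delta_{\ell x}Q_{i,ky})&=-({\sf B}Q_{k\ell})_i+\tfrac15[({\sf B}-{\sf L})q]_i(\delta_{k\ell}+2\delta_{kz}\delta_{\ell z}).\label{M3}
\end{align}
Equations (\ref{mom}), (\ref{Fw}), (\ref{M2}) and (\ref{M3}) form a closed set for any number of species. In Eqs.\ (\ref{M2})--(\ref{lamphi}), symbols without a species index are vectors, and their products are taken componentwise.

In a slowly varying state the first term of Eq.\ (\ref{M2}) is of order $\epsilon^2$. The $yy$ and $zz$ components, the trace and the $xy$ component then give
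\begin{equation}
\label{USF}
C_{yy}=Z=c-{\sf A}^{-1}w,\qquad X=-\frac{3w}{2a},\qquad 3{\sf A}w=2a^2Z .
\end{equation}
This is the known Grad solution for a mixture under USF \cite{MG02}. The last relation determines the partial temperatures.

The $yy$ and $xy$ components and the trace of Eq.\ (\ref{M3}) are
\begin{align}
Z\partial_zZ&=-{\sf B}Q_{yy}+\tfrac15({\sf B}-{\sf L})q,\nonumber\\
Z\partial_zX+aQ_{yy}&=-{\sf B}Q_{xy},\label{three}\\
Z\partial_z(3c+2Z)+2aQ_{xy}&=-{\sf L}q.\nonumber
\end{align}
We eliminate $Q_{yy}$ and $Q_{xy}$, and note that $c$, $Z$ and $w$ are proportional to $T$ at fixed $a$ and $\phi$. The result is $q=-\lambda\,\partial_z\ln T-\lambda^\phi\,\partial_z\phi$, where
\begin{align}
{\sf M}&={\sf L}-\tfrac25a^2{\sf B}^{-2}({\sf B}-{\sf L}),\label{Mdef}\\
\lambda&={\sf M}^{-1}\left[Z(3c+2Z)+3{\sf B}^{-1}(Zw)+2a^2{\sf B}^{-2}(Z^2)\right],\label{lam}\\
\lambda^\phi&={\sf M}^{-1}\left[Z(3c'+2Z')+3{\sf B}^{-1}(Zw')+2a^2{\sf B}^{-2}(ZZ')\right].\label{lamphi}
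\end{align}
Substitution into Eqs.\ (\ref{Fw}) and (\ref{Lam}) yields the thermal diffusion factor of a binary mixture,
\begin{equation}
\label{main}
\Lambda=\frac{\frac12(Z_1-Z_2)-\Gamma(\lambda_1-\lambda_2)}
{(n_1Z_1)'/n_1-(n_2Z_2)'/n_2-\Gamma(\lambda_1^\phi-\lambda_2^\phi)},\qquad
\Gamma=\frac{\gamma_{12}+\gamma_{21}}{15s_{12}} .
\end{equation}
The upwards/downwards transition is located at
\begin{equation}
\label{crit}
Z_1-Z_2=2\Gamma(\lambda_1-\lambda_2).
\end{equation}
This criterion contains no derivative with respect to composition. Once the USF temperatures are known, it requires only the inversion of $2\times2$ matrices.

Let us make the tracer limit explicit. With $\nu=\frac{16}5n\sigma^2\sqrt{\pi c}$, the coefficients of the gas are
\begin{equation}
w=\tfrac5{12}(1-\alpha^2)\nu c,\quad A=\tfrac14(1+\alpha)(3-\alpha)\nu,\quad B=\tfrac32A,\quad L=\tfrac1{48}(1+\alpha)(49-33\alpha)\nu .
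\end{equation}
Equations (\ref{USF})--(\ref{lam}) give
\begin{equation}
\label{host}
P_{zz}^*=\frac{2(2+\alpha)}{3(3-\alpha)},\qquad
M=\frac{(1+\alpha)(284-71\alpha-69\alpha^2)}{144(2+\alpha)}\nu,\qquad
\lambda=\frac{Z(19c-4Z)}{3M}.
\end{equation}
Both $M$ and $\lambda$ are positive for $0\le\alpha\le1$. For the intruder--gas pair we write $\kappa_0$, $\gamma_0$, $s_0$, $h_0$, $b_0$ and $\overline\sigma=(\sigma+\sigma_0)/2$. Equations (\ref{USF}) reduce to
\begin{equation}
\label{tr0}
Z_0=\frac{2s_0(\kappa_0+h_0)+b_0Z}{10-b_0},\qquad
\tfrac23(10-b_0)(2h_0-\kappa_0)s_0\gamma_0^2-b_0w\gamma_0=5a^2Z_0 .
\end{equation}
For $\kappa_0/2<h_0<1$ the quadratic has one positive root $\gamma_0$, which gives the size ratio. The whole solution is thus parametrized by $h_0$, and
\begin{equation}
\label{tracer}
\Lambda=\frac12\left(1-\frac Z{Z_0}\right)+\frac{\gamma_0(\lambda-\lambda_0)}{15s_0Z_0}.
\end{equation}

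The first term of Eq.\ (\ref{tracer}) is the result of Ref.\ \cite{GV10} at the value (\ref{gs}) of $g^*$. Indeed, at this value the factor given there becomes, in its notation, $(D_{T,zz}^*+\frac12D_{p,zz}^*)/D_{zz}^*$, with $D_{zz}^*=P_{0,zz}^*/\Omega_{zz}^*$. Appendix B of that paper gives two coupled equations for $D_{p,zz}^*$ and $D_{T,zz}^*$. Adding half the first to the second and using $a^*P_{xy}^*=-\frac32\zeta^*$, one finds
\begin{equation}
\Omega_{zz}^*\left(D_{T,zz}^*+\tfrac12D_{p,zz}^*\right)=\tfrac12\left(P_{0,zz}^*-\frac{m_0}mP_{zz}^*\right).
\end{equation}
The statement follows because $P_{0,zz}^*=m_0Z_0/T$.

In the Maxwell and relaxation models \cite{GT15,GG25} the momentum transfer is proportional to the difference of the mean velocities, so $F_i=0$. For those models Eq.\ (\ref{grads}) gives the criterion $Z_1=Z_2$ at any concentration. This is the anisotropic counterpart of the condition $T_0/m_0=T/m$ for vibrated systems \cite{BRM05}. The right-hand side of Eq.\ (\ref{crit}) is the hard-sphere contribution that they lack.

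\section{Phase boundaries for segregation\label{sec4}}

We first consider three limits in which the criterion of Sec.\ \ref{sec2} can be analyzed without approximations (i) and (ii). We then use the closure to study nearly identical species and arbitrary $g^*$.

\subsection{Nearly elastic mixtures ($\alpha_{ij}\to1$)}

In this limit the reduced shear rate vanishes and the $f_i^{(0)}$ are Maxwellians at a common temperature. Equation (\ref{first}) becomes the Chapman--Enskog equation of an elastic mixture. In the absence of mass fluxes it gives \cite{CC70}
\begin{equation}
\rho_1F_1=-\rho_2F_2=-p\,x_1x_2\Lambda_{\rm el}\,\partial_z\ln T,
\end{equation}
where $\Lambda_{\rm el}$ is the classical thermal diffusion factor of hard spheres. Since $Z_i=T/m_i$,
\begin{equation}
\label{el}
\Theta_1-\Theta_2=\frac{T\overline m}{m_1m_2}\left(\Lambda_{\rm el}-\frac{m_1-m_2}{2\overline m}\right),\qquad\overline m=x_1m_1+x_2m_2 .
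\end{equation}
The transition occurs at $\Lambda_{\rm el}=(m_1-m_2)/2\overline m$, which involves the sizes and the composition. Without the thermal force it would occur at $m_1=m_2$ for all sizes.

\subsection{Light intruder ($m_0/m\to0$, $\alpha_0\to1$)}

Here $\alpha$ and $\sigma_0/\sigma$ are arbitrary. The intruder loses a fraction of order $2-\kappa_0\to0$ of its energy in each collision, so $c_0/c\to\infty$ and its collision frequency greatly exceeds $a$. To leading order it is scattered elastically and isotropically by particles at rest, with mean free path $\ell_0=(\pi n\overline\sigma^2)^{-1}$. Its distribution $f_0^{(0)}$ is isotropic. By Eq.\ (\ref{gs}), the gravity term is smaller than the streaming term by a factor of order $c/c_0$.

Therefore $f_0^{(1)}=-(\ell_0V_z/V)\partial_zf_0^{(0)}$, and the particle flux is $-\frac13\ell_0\,\partial_z(n_0\langle V\rangle_0)$, as in the classical Lorentz gas \cite{CC70}. By Eq.\ (\ref{slave}), $\langle V\rangle_0\propto\sqrt T\propto1/n$. The flux thus vanishes when $n_0/n$ is uniform:
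\begin{equation}
\label{lor}
\Lambda\to0\qquad\text{for all $\alpha$ and $\sigma_0/\sigma$}.
\end{equation}

This result tests the approximations at strong dissipation. The first term of Eq.\ (\ref{tracer}) tends to $1/2$. For $\kappa_0\to2$ and $h_0\to1$, Eqs.\ (\ref{L}) and (\ref{lam}) give $\lambda_0\simeq75c_0^2/(13\gamma_0)$, so the second term tends to $-5/13$. The thermal force reduces the error from $1/2$ to $3/26$.

\subsection{Large intruder ($\sigma_0/\sigma\to\infty$)}

The intruder is still assumed to be small compared with the mean free path of the gas. We first let $\kappa_0\simeq(1+\alpha_0)m/m_0\to0$ with $\kappa_0\overline\sigma^2$ fixed. By Eq.\ (\ref{ang}), an intruder of velocity ${\bf V}_0$ has the mean collisional acceleration
\begin{equation}
\label{drag}
\frac\pi2\kappa_0\overline\sigma^2\int d{\bf V}\,f({\bf V})\,|{\bf V}-{\bf V}_0|({\bf V}-{\bf V}_0).
\end{equation}
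Linearization in ${\bf V}_0$ gives a finite, positive definite friction tensor. The motion remains damped under shear as long as $\langle V_xV_y/V\rangle$ has the sign of the shear stress, as it does for Grad's distribution; we assume this. The diffusion coefficient in velocity space is of order $\kappa_0^2\overline\sigma^2\to0$, and so $Z_0/Z\to0$.

Hence $F_0$ is given by Eq.\ (\ref{drag}) at ${\bf V}_0={\bf 0}$, and the condition $\Theta_0>\Theta$ reduces to $F_0>g$. The intruder rises if and only if
\begin{equation}
\label{big}
\frac{m_0}m<\frac{1+\alpha_0}4H(\alpha)\left(\frac{\sigma_0}\sigma\right)^2,\qquad
H(\alpha)=\frac{\pi\sigma^2}{2g}\int d{\bf V}\,VV_zf^{(1)}({\bf V}).
\end{equation}
The dimensionless number $H$ depends only on $\alpha$, because $f^{(1)}$ is proportional to $g$. In the closure, $F_0=\gamma_0q/(15c)$ and $q=2\lambda g/Z$. Equation (\ref{host}) then gives
\begin{equation}
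\label{H}
H(\alpha)=\frac{20\sqrt2}3\,\frac{(2+\alpha)(31-13\alpha)}{(1+\alpha)(3-\alpha)(284-71\alpha-69\alpha^2)}>0 .
\end{equation}
For $\alpha_0=1$ the relation $F_0=\gamma_0q/(15c)$ is Waldmann's formula for the thermophoretic force \cite{W59}. If this force is omitted, $\Lambda=\frac12(1-Z/Z_0)$ is negative and the intruder sinks throughout the region (\ref{big}).

The closure also covers the limit $\sigma_0/\sigma\to\infty$ at fixed mass ratio. Now $\gamma_0\to\infty$, so Eq.\ (\ref{tr0}) gives $h_0\to\kappa_0/2$ and Eq.\ (\ref{three}) gives $({\sf L}\lambda)_0/\gamma_0\to0$. It follows that
\begin{equation}
\label{big2}
\frac{\lambda_0}\lambda\to\frac{27\kappa_0^2}{120-88\kappa_0+27\kappa_0^2},\qquad
\Lambda\simeq\frac{8\gamma_0\lambda}{15s_0Z_0}\,\frac{15-11\kappa_0}{120-88\kappa_0+27\kappa_0^2}.
\end{equation}
The same denominator appears in the unsheared problem \cite{BKD}, which provides a check on Eq.\ (\ref{L}). A sufficiently large intruder thus rises whenever $\kappa_0<15/11$, and in particular whenever $m_0\ge m$.

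In the same limit $Z_0\le c\kappa_0/(2-\kappa_0)\le cm/m_0$, while $Z\ge4c/9$. The first term of Eq.\ (\ref{tracer}) is therefore negative for $m_0/m>9/4$. For all such mass ratios and all $\alpha$ and $\alpha_0$, the present criterion and the earlier one predict \emph{opposite} directions for large intruders.

\subsection{Nearly identical species}

Let $\delta m=m_1-m_2$, $\delta\sigma=\sigma_1-\sigma_2$ and the differences among the $\alpha_{ij}$ be small, with $x_1$ arbitrary. The mechanical parameters enter Eq.\ (\ref{BE}) only through $\sigma_{ij}$ and $\kappa_{ij}$. To first order, the difference between the equations of the two species involves only $\sum_jx_j(\sigma_{1j}-\sigma_{2j})$ and $\sum_jx_j(\kappa_{1j}-\kappa_{2j})$. Consequently,
\begin{equation}
\label{near}
\Lambda=\Lambda_\sigma(\alpha)\frac{\delta\sigma}\sigma+\Lambda_m(\alpha)\left[\frac{\delta m}m-2\,\frac{x_1(\alpha_{11}-\alpha_{12})+x_2(\alpha_{12}-\alpha_{22})}{1+\alpha}\right].
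\end{equation}
Differences in inelasticity alone produce segregation, as they do without shear \cite{SGNT06}. Its direction reverses at the composition $x_1/x_2=(\alpha_{22}-\alpha_{12})/(\alpha_{11}-\alpha_{12})$, when this ratio is positive.

The coefficients $\Lambda_\sigma$ and $\Lambda_m$ are derived in Appendix \ref{appB}, and some values are listed in Table \ref{tab}. In the inelastic cases shown, the thermal force changes the sign of $\Lambda_\sigma$: at equal masses the larger species rises instead of sinking. It also reduces $|\Lambda_m|$ by a factor between $2.5$ and $9$. At $\alpha=0.8$ the phase boundary passes through the point $m_1/m_2=\sigma_1/\sigma_2=1$ with slope $-\Lambda_\sigma/\Lambda_m\simeq1.07$, compared with $-0.15$ without the thermal force.

\begin{table}
\caption{Coefficients of Eqs.\ (\ref{near}) and (\ref{big}), evaluated from the formulas of Appendix \ref{appB} and from Eq.\ (\ref{H}). The columns with $F_i=0$ correspond to the first term of Eq.\ (\ref{tracer}).\label{tab}}
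\begin{ruledtabular}
\begin{tabular}{cccccc}
$\alpha$&$\Lambda_\sigma$&$\Lambda_\sigma$ ($F_i=0$)&$\Lambda_m$&$\Lambda_m$ ($F_i=0$)&$H$\\
\hline
$\to1$&$10/59$&$0$&$-13/236$&$-1/2$&$0.884$\\
$0.9$&$0.162$&$-0.033$&$-0.105$&$-0.475$&$0.805$\\
$0.8$&$0.151$&$-0.066$&$-0.141$&$-0.451$&$0.750$\\
$0.7$&$0.136$&$-0.099$&$-0.167$&$-0.426$&$0.711$
\end{tabular}
\end{ruledtabular}
\end{table}

\subsection{General case (arbitrary $g^*$)\label{sec4E}}

Walls may impose a thermal gradient different from the one in Eq.\ (\ref{grads}). The first term of Eq.\ (\ref{M2}) must then be kept. We linearize Eqs.\ (\ref{mom}), (\ref{M2}) and (\ref{M3}) around the USF, with no expansion in gradients. The state of Sec.\ \ref{sec2} provides a particular solution linear in $z$. Any solution for $g=0$ can be added to it.

To find such solutions, we collect the perturbations of the four independent elements of each $C_{i,k\ell}$ in a vector $\delta\mathcal C$. Equation (\ref{M3}) gives the third moments in the form $-\mathcal K\,\partial_z\delta\mathcal C$, where $\mathcal K$ is a constant matrix. The forces $F_i$ are then linear in $\partial_z\delta\mathcal C$, and Eq.\ (\ref{mom}) can be integrated to express $\delta n_i$ in terms of $\delta\mathcal C$. The integration constants only change the reference USF. Equation (\ref{M2}) becomes $-\mathcal K\,\partial_z^2\delta\mathcal C=\mathcal J\delta\mathcal C$, where $\mathcal J$ is the linearization of the collision term minus the shear term. It has solutions $\delta\mathcal C\propto\sin K(z-z_0)$ if
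\begin{equation}
\label{eig}
(K^2\mathcal K-\mathcal J)\,\delta\mathcal C=0 .
\end{equation}

Appendix \ref{appC} shows that for a single gas, and hence for the gas in the tracer problem, a real root $K>0$ exists for every $\alpha<1$. For weak dissipation, $K^2\simeq(1-\alpha^2)\nu^2/(6c)$. The wavelength does not grow as the amplitude decreases, so a gradient expansion of this mode is controlled only when $\alpha\to1$.

Given a real root, let $\Lambda_K=-\delta\phi/\delta\ln T$ be evaluated on its eigenvector, and let $g_s^*$ be the value of $g^*$ implied by Eq.\ (\ref{grads}). In a superposition of the two solutions, the particular one carries the fraction $g^*/g_s^*$ of the local thermal gradient. The local thermal diffusion factor is therefore
\begin{equation}
\label{gen}
\Lambda_z(g^*)=\Lambda_K+(\Lambda-\Lambda_K)\frac{g^*}{g_s^*}.
\end{equation}
It is linear in $g^*$, as in Ref.\ \cite{GV10}, but now refers to states that satisfy the energy balance. The transition occurs at $\Lambda_K=0$ without gravity, and at $\Lambda_K=\Lambda$ where the temperature is locally uniform.

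\section{Discussion\label{sec5}}

We have obtained a segregation criterion for strongly sheared inelastic hard spheres at arbitrary concentration. It compares two effects: the difference between the mean square vertical velocities of the species, and the thermal force generated by their heat fluxes. The earlier non-Newtonian criteria \cite{GV10,GT15,GG25} omit the second effect. We find that it is comparable to the first for similar species, cancels it for light elastic intruders, and dominates for large intruders of given mass.

The results rest on different assumptions. Equations (\ref{grads})--(\ref{gs}), the limits (\ref{el}), (\ref{lor}) and (\ref{big}), and the form of Eq.\ (\ref{near}) follow from the Boltzmann equation for weak gradients, under the assumptions stated in their derivations. The explicit coefficients and the results of Sec.\ \ref{sec4E} also rely on approximations (i) and (ii), for which we have no error bound. The Lorentz limit indicates the size of the error: the closure accounts there for $10/13$ of the thermal force. Small differences between the two effects, such as $\Lambda_m$ near $\alpha=1$, will be more sensitive to higher moments. For dissimilar species at finite concentration, the direction of segregation on each side of the boundary (\ref{crit}) also depends on the sign of $\Delta$, which must be evaluated from Eq.\ (\ref{grads}).

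As in Ref.\ \cite{GV10}, we have studied steady solutions and not their stability. Dilute shear flow is unstable to long waves along the $z$ axis \cite{Al06}, and we expect the root of Eq.\ (\ref{eig}) to mark the threshold of this instability. The natural test of the theory is thus a simulation of a layer thinner than about $\pi/K$. No comparison with simulations has been made here. The positive sign of $\Lambda_\sigma$ and the quadratic boundary (\ref{big}) are the simplest predictions to check.

\appendix
\section{Collisional moments through third degree\label{appA}}

We use a generating function, as Lutsko did for the rheology of sheared mixtures \cite{L04}. Pair indices are omitted. With ${\bf G}={\bf V}_1-{\bf V}_2$, the collision operator is defined by
\begin{equation}
\int d{\bf V}\,\Psi J_{ij}=\sigma_{ij}^2\int d{\bf V}_1d{\bf V}_2\,f_i({\bf V}_1)f_j({\bf V}_2)\int_+d\hat{\boldsymbol\sigma}\,(\hat{\boldsymbol\sigma}\cdot{\bf G})
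\left[\Psi\big({\bf V}_1-\kappa(\hat{\boldsymbol\sigma}\cdot{\bf G})\hat{\boldsymbol\sigma}\big)-\Psi({\bf V}_1)\right],
\end{equation}
where the angular integral covers $\hat{\boldsymbol\sigma}\cdot{\bf G}>0$. Take $\Psi=e^{\boldsymbol\xi\cdot{\bf V}}$, and write $\nabla=\partial/\partial{\bf G}$ and $D=\boldsymbol\xi\cdot\nabla$. Applying $D^k$ to the identity $\int_+d\hat{\boldsymbol\sigma}\,(\hat{\boldsymbol\sigma}\cdot{\bf G})^{2k+1}=\pi G^{2k+1}/(k+1)$ gives
\begin{equation}
\label{ang}
\int_+d\hat{\boldsymbol\sigma}\,(\hat{\boldsymbol\sigma}\cdot{\bf G})\left[e^{-\kappa(\hat{\boldsymbol\sigma}\cdot{\bf G})(\hat{\boldsymbol\sigma}\cdot\boldsymbol\xi)}-1\right]
=\pi\sum_{k\ge1}(-\kappa D)^k\psi_k,\qquad\psi_k=\frac{G^{2k+1}}{(2k+1)!}.
\end{equation}

Let $W_i(\boldsymbol\xi)=\ln\langle e^{\boldsymbol\xi\cdot{\bf V}}\rangle_i$. By approximation (i), $W_i=\frac12C_i(\xi\xi)+\frac16Q_i(\xi\xi\xi)$, where $Q_i=\langle{\bf VVV}\rangle_i$ and parentheses denote contraction. The pair average of $e^{\boldsymbol\xi\cdot{\bf V}_1+\boldsymbol\eta\cdot{\bf G}}$ is $\exp[W_i(\boldsymbol\xi+\boldsymbol\eta)+W_j(-\boldsymbol\eta)]$. By Fourier superposition this extends to other functions of ${\bf G}$, with $\boldsymbol\eta$ replaced by $\nabla$. To first order in the third cumulants, the collisional rate of change of $W_i$ is therefore
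\begin{equation}
\label{Wdot}
\dot W_i=\sum_j\pi n_j\sigma_{ij}^2\Big\langle e^{C_i(\xi\nabla)}\Big[1+\tfrac16Q_-(\nabla\nabla\nabla)+\tfrac12Q_i(\xi\nabla\nabla)+\tfrac12Q_i(\xi\xi\nabla)\Big]\sum_{k\ge1}(-\kappa D)^k\psi_k\Big\rangle .
\end{equation}
Here $Q_-=Q_i-Q_j$, and the average is over a centered Gaussian ${\bf G}$ of covariance $C_i+C_j$. Derivatives are taken in the sense of distributions.

According to (ii), we also linearize in the traceless parts $\Pi_i$ of $C_i$ and drop their products with third cumulants. The Gaussian then has covariance $s\delta_{k\ell}$, at the cost of inserting a factor $1+\frac12\Pi_+(\nabla\nabla)$, where $\Pi_+=\Pi_i+\Pi_j$.

For a radial function $\psi$ and a homogeneous polynomial $\mathcal P$ of degree $2r$, isotropy implies $\langle\mathcal P(\nabla)\psi\rangle=\overline{\mathcal P({\bf e})}\,\langle\nabla^{2r}\psi\rangle$. The bar is an average over unit vectors ${\bf e}$. Polynomials of odd degree give zero. Moreover, $\langle\nabla^2\psi\rangle=2\,d\langle\psi\rangle/ds$ and $\langle G^{2k+1}\rangle=(k+1)!(2s)^kG_1$, with $G_1=\sqrt{8s/\pi}$. Hence $\langle\nabla^2\psi_2\rangle=sG_1$ and
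\begin{equation}
\langle\nabla^{2k}\psi_k\rangle=s\langle\nabla^{2k+2}\psi_k\rangle=-s^2\langle\nabla^{2k+4}\psi_k\rangle=(k+1)G_1 .
\end{equation}
If ${\bf q}$ is the trace of $Q$, the required angular averages are
\begin{gather}
\overline{\Pi(ee)(\boldsymbol\xi\cdot{\bf e})^2}=\tfrac2{15}\Pi(\xi\xi),\qquad
\overline{Q(eee)(\boldsymbol\xi\cdot{\bf e})}=\tfrac15{\bf q}\cdot\boldsymbol\xi,\nonumber\\
\overline{Q(\xi ee)(\boldsymbol\xi\cdot{\bf e})^2}=\frac{2Q(\xi\xi\xi)+\xi^2{\bf q}\cdot\boldsymbol\xi}{15},\qquad
\overline{Q(eee)(\boldsymbol\xi\cdot{\bf e})^3}=\frac{2Q(\xi\xi\xi)+3\xi^2{\bf q}\cdot\boldsymbol\xi}{35}.
\end{gather}

Since $\pi n_j\sigma_{ij}^2\kappa G_1=\gamma$, the terms of Eq.\ (\ref{Wdot}) of first, second and third degree in $\boldsymbol\xi$ are
\begin{align}
{\bf F}_i\cdot\boldsymbol\xi&=-\sum_j\frac\gamma{3s}\,\overline{Q_-(eee)(\boldsymbol\xi\cdot{\bf e})},\\
\tfrac12\dot C_i(\xi\xi)&=\sum_j\gamma\left[\tfrac13\kappa s\,\xi^2-\tfrac23C_i(\xi\xi)+\tfrac1{15}(3\kappa-2h)\Pi_+(\xi\xi)\right],\\
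\tfrac16\dot Q_i(\xi\xi\xi)&=\sum_j\gamma\Big[-\tfrac13Q_i(\xi\xi\xi)+\tfrac12(3\kappa-2h)\,\overline{Q_i(\xi ee)(\boldsymbol\xi\cdot{\bf e})^2}\nonumber\\
&\hspace{18mm}-\tfrac16(4\kappa^2-3\kappa h-h^2)\,\overline{Q_-(eee)(\boldsymbol\xi\cdot{\bf e})^3}\Big].
\end{align}
The first two give Eqs.\ (\ref{Fw}) and (\ref{A}). The third gives Eq.\ (\ref{B}) for traceless tensors and Eq.\ (\ref{L}) for $Q(\xi\xi\xi)=\frac35\xi^2{\bf q}\cdot\boldsymbol\xi$.

\section{Coefficients $\Lambda_\sigma$ and $\Lambda_m$\label{appB}}

We choose units such that $c=\gamma=1$ for the single gas, and set $\kappa=(1+\alpha)/2$. Then
\begin{equation}
w=\tfrac43(1-\kappa),\quad A=\tfrac23B=\tfrac45(2-\kappa),\quad L=\frac{41-33\kappa}{15},\quad Z=\frac{1+2\kappa}{6-3\kappa},\quad a^2=\frac{3Aw}{2Z}.
\end{equation}
Write $Q_{yy}=-(R+\lambda/5)\partial_z\ln T$ and $aQ_{xy}=-S\,\partial_z\ln T$. The part of Eqs.\ (\ref{three}) proportional to the thermal gradient reads
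\begin{equation}
\label{b2}
Z^2={\sf B}R+\tfrac15{\sf L}\lambda,\qquad-\tfrac32Zw={\sf B}S+a^2(R+\tfrac15\lambda),\qquad Z(3c+2Z)={\sf L}\lambda+2S .
\end{equation}
For the single gas, $\lambda=Z(19-4Z)/(3M)$, and $R$ and $S$ follow from the first and third relations.

Let $\delta$ denote the value for species 1 minus that for species 2, averaged over the collision partner in the case of pair quantities. To first order,
\begin{gather}
\delta\kappa=-\frac\kappa2\frac{\delta m}m+\frac12\sum_jx_j(\alpha_{1j}-\alpha_{2j}),\qquad
\delta\gamma=\frac{\delta\sigma}\sigma+\frac{\delta\kappa}\kappa+\frac{\delta c}4,\nonumber\\
\delta b=3\delta\kappa-\tfrac12\delta c,\qquad
t\equiv\delta w-w\,\delta\gamma=\tfrac23\left[(2-\kappa)\delta c-2\delta\kappa\right].
\end{gather}
By Eqs.\ (\ref{A})--(\ref{L}), differences between the species relax at the rates
\begin{equation}
\widetilde A=\frac{22-6\kappa}{15},\quad\widetilde B=B+\tfrac2{35}d,\quad\widetilde L=L+\tfrac15d,\qquad d=\tfrac14(2\kappa-1)(8\kappa+1).
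\end{equation}
Linearization of ${\sf A}(c-Z)=w$ and ${\sf A}X=-aZ$ gives two equations for $\delta c$ and $\delta Z$:
\begin{equation}
\widetilde A(\delta Z-\delta c)=-t-\tfrac4{15}(1-Z)\delta b,\qquad
(A+\widetilde A)\delta\gamma+\widetilde A\frac tw=\tfrac4{15}\delta b+A\frac{\delta Z}Z .
\end{equation}
Linearization of Eqs.\ (\ref{b2}) gives
\begin{align}
\widetilde B\delta R+\tfrac15\widetilde L\delta\lambda&=E_1\equiv2Z\delta Z-Z^2\delta\gamma+\left(\tfrac25R+\tfrac{11}{75}\lambda\right)\delta b,\nonumber\\
\widetilde B\delta S+a^2(\delta R+\tfrac15\delta\lambda)&=E_2\equiv-\tfrac32(w\,\delta Z+Z\delta w)-BS\delta\gamma+\tfrac25S\delta b,\\
\widetilde L\delta\lambda+2\delta S&=E_3\equiv(3+4Z)\delta Z+3Z\delta c-L\lambda\,\delta\gamma+\tfrac{11}{15}\lambda\,\delta b .\nonumber
\end{align}
To lowest order $\Gamma=1/30$, the denominator of Eq.\ (\ref{main}) equals $Z$, and $\Delta=Z^2/2>0$. Therefore
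\begin{equation}
\delta\lambda=\frac{\widetilde B^2E_3-2\widetilde BE_2+2a^2E_1}{\widetilde B^2\widetilde L-\frac25a^2(\widetilde B-\widetilde L)},\qquad
\Lambda=\frac{15\,\delta Z-\delta\lambda}{30Z}.
\end{equation}

For example, $\alpha=0.8$ gives $Z=0.8485$ and $\lambda=6.077$. The coefficients of $\delta\sigma/\sigma$ in $(\delta c,\delta Z,\delta\lambda)$ are $(-0.3130,-0.1113,-5.515)$, and those of $\delta\kappa$ are $(1.701,1.700,17.51)$.

For $\alpha\to1$ one has $t\to0$ and $\delta Z=\delta c=2\delta\kappa$. With a common coefficient of restitution,
\begin{equation}
\Lambda=\left(\frac{105}{236}-\frac12\right)\frac{\delta m}m+\frac{10}{59}\frac{\delta\sigma}\sigma .
\end{equation}
This agrees with Eq.\ (\ref{el}) when $\Lambda_{\rm el}$ is taken in its first Chapman--Cowling approximation \cite{CC70}.

\section{Existence of the periodic mode\label{appC}}

For a single gas we use the variables $(3c,C_{yy},Z,X)$ and $(q,Q_{yy},Q_{zz},Q_{xy})$. The equations are ordered as trace, $yy$, $zz$ and $xy$. In Eq.\ (\ref{M3}), the matrix multiplying the gradients has determinant $3Z^4$, and the matrix multiplying the third moments has determinant $B^3M$. By Eq.\ (\ref{host}), $\det\mathcal K=3Z^4/(B^3M)>0$.

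For $g=0$, Eq.\ (\ref{mom}) gives $\delta n/n=-\delta Z/Z$. The relative perturbation of $\nu$ is then $\chi=\delta c/(2c)-\delta Z/Z$. The four components of $-\mathcal J\delta\mathcal C$ are
\begin{equation}
2a\,\delta X+3w\left(\frac{\delta c}c+\chi\right),\quad A(\delta C_{yy}-P_{zz}^*\delta c),\quad A(\delta Z-P_{zz}^*\delta c),\quad A\,\delta X+a\,\delta C_{yy}-aZ\chi .
\end{equation}
The last three form a triangular block in $(\delta C_{yy},\delta Z,\delta X)$, with determinant $A^3$. They vanish when $\delta C_{yy}=\delta Z=P_{zz}^*\delta c$ and $\delta X=\frac32X\delta c/c$. The first component then equals $-3w\,\delta c/c$, where we have used $2aX=-3w$. By the Schur complement formula, $\det(-\mathcal J)=-A^3w/c$, which is negative for $\alpha<1$.

The polynomial $\det(K^2\mathcal K-\mathcal J)$ is thus negative at $K=0$ and positive for large $K$, so it has a root $K>0$. For $\alpha\to1$ the trace equation reduces to $K^2\lambda=3w$, with $\lambda=15c^2/(2\nu)$. This gives the value quoted in Sec.\ \ref{sec4E}.

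\end{document}
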